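\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Six-dimensional solvable Lie algebras over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cical\`o, de Graaf and Schneider classified the 6-dimensional nilpotent Lie algebras over every field. We extend their theorem to all solvable Lie algebras of dimension~6, still with no hypothesis on the field. The hardest case is characteristic~2, where Lie's theorem fails and, over imperfect fields, the invariants include quaternion algebras and inseparable extensions. We deduce the exact number of isomorphism types over every finite field; over $\F_2$ it is~447.
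\end{abstract}

\section{Introduction}

Lie algebras of small dimension were first classified in characteristic~0. In dimension~6, Morozov \cite{morozov} treated the nilpotent algebras, and Mubarakzyanov \cite{mub} and Turkowski \cite{turk} the real solvable ones; see \cite{sw} for corrected tables and \cite{nad} for a recent account. Less is known over general fields. The solvable algebras of dimension at most~4 were determined by Patera and Zassenhaus \cite{pz} over perfect fields, and by de Graaf \cite{solv} over all fields. Strade \cite{strade} listed the non-solvable algebras of dimension at most~6 over finite fields. We know of no published classification of the solvable algebras beyond dimension~4 in positive characteristic.

The nilpotent algebras of dimension~6 were classified in characteristic different from~2 by de Graaf \cite{nilp}, and over every field by Cical\`o, de Graaf and Schneider \cite{cgs}. Their main theorem gives, in particular, 34 isomorphism types over $\F_q$ for odd $q$, and 36 for even $q$. In this paper we weaken the hypothesis from nilpotent to solvable, and keep the field arbitrary. For a prime power $q$, put $e_k=1$ if $k$ divides $q-1$, and $e_k=0$ otherwise.

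\begin{thm}\label{main}
Let $\F$ be any field. Every solvable Lie algebra of dimension~$6$ over $\F$ is isomorphic to exactly one of the algebras in Section~\ref{list}. The number of isomorphism types is $|\F|$ if $\F$ is infinite. If $\F=\F_q$ has characteristic $p$, then it is
\[
2q^4+5q^3+22q^2+60q+159+(2q+10)e_3+8e_4+4e_5+
\begin{cases}
0&\text{if }p\geq5,\\
2q+4&\text{if }p=3,\\
2q^2+5q-10&\text{if }p=2.
\end{cases}
\]
\end{thm}

For $q=2,3,4,5$ the numbers are $447$, $844$, $1643$, $2892$. We do not treat non-solvable algebras. Over finite fields they are covered by \cite{strade}, so that there Theorem~\ref{main} completes the classification of all Lie algebras of dimension~6.

As in \cite{cgs}, the parameter sets depend on the arithmetic of $\F$. They are built from similarity classes of matrices, commutative algebras of dimension at most~4, central simple algebras of degree 2 or~3, and scalars modulo explicit substitutions.

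We sort the algebras by their nilradical, as is customary in characteristic~0 \cite{mub,turk,sw}. Three phenomena, all most pronounced in characteristic~2, require further arguments. First, the quotient by the nilradical need not be abelian. Second, inner derivations cannot always be exponentiated, and the automorphisms that replace the exponentials move outer derivations and cohomology classes. Third, over an imperfect field the nilradical may grow when scalars are extended. We take the nilpotent algebras and their automorphism groups from \cite{nilp,cgs}. No computer calculation is used.

Section~\ref{method} explains the method and Section~\ref{list} contains the list. Section~\ref{linear} prepares three lemmas of linear algebra. The list is proved in Section~\ref{calc} and counted in Section~\ref{count}.

\section{An outline of the method}\label{method}

Throughout, $\F$ has characteristic $p\geq0$. Let $N$ be a finite-dimensional nilpotent Lie algebra with centre $Z$ and derived algebra $N'$, and put $\Out(N)=\Der(N)/\ad N$. An element of $\Out(N)$ is \emph{nilpotent} if it is so on $N/N'$. A solvable subalgebra $Q$ of $\Out(N)$ is \emph{admissible} if none of its non-zero ideals consists of nilpotent elements. By Engel's theorem, this means that $Q$ is faithful on the direct sum of the composition factors of $N/N'$.

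All admissible subalgebras that we meet will turn out to lift to subalgebras of $\Der(N)$. Given such a lift and a cocycle $\vartheta\in Z^2(Q,Z)$, let $L(N,Q,\vartheta)$ be the space $Q\oplus N$ with product
\[
[x+m,y+n]=[x,y]+\vartheta(x,y)+xn-ym+[m,n].
\]
The next lemma is standard extension theory; compare \cite{hoch}.

\begin{lem}\label{ext}
If $L$ is solvable with nilradical $N$, then $L/N$ embeds in $\Out(N)$ as an admissible subalgebra $Q$, determined up to conjugacy under $\Aut(N)$. If $Q$ lifts, then the algebras belonging to $Q$ are the $L(N,Q,\vartheta)$. Their isomorphism types correspond to the orbits of an affine action of the stabilizer of $Q$ on $H^2(Q,Z)$. Automorphisms that normalize the lift act in the natural linear way.
\end{lem}

\begin{proof}
If the centralizer of $N$ were not in $N$, it would contain an ideal $M$ of $L$ with $M\not\subseteq N$ and $M'\subseteq N$. Such an $M$ is nilpotent, a contradiction. Hence $L/N$ embeds. A non-zero ideal of nilpotent elements of $Q$ would contain an abelian one, whose preimage is nilpotent by Engel's theorem. So $Q$ is admissible. Conversely, admissibility forces the nilradical of $L(N,Q,\vartheta)$ to have zero image in $Q$.

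Choose a linear section of $L\to Q$ that acts on $N$ by the given lift. Its failure to be a homomorphism is a cocycle with values in $Z$, and another choice changes this by a coboundary. Finally, an isomorphism preserves $N$, and its restriction to $N$ determines the induced map on $Q$.
\end{proof}

When $\dim Q=1$ we thus need the orbits of $\Aut(N)\times\F^*$ on the non-nilpotent elements of $\Out(N)$. We call the action of $\F^*$ \emph{scaling}.

\begin{lem}\label{phi}
Suppose that $N'$ is abelian, as it is when $\dim N\leq5$. For $n\in N$ the map $\varphi_n=1+\ad n$ is an automorphism, and
\[
\varphi_n^{-1}D\varphi_n=D+\varphi_n^{-1}\ad(Dn)\qquad(D\in\Der(N)).
\]
If $N$ has class~$2$, then $\varphi_n$ is trivial on $\Out(N)$ and changes $\vartheta(x,y)$ by $\pm[xn,yn]$.
\end{lem}

\begin{proof}
The first two claims follow from $[[n,a],[n,b]]=0$ and $[D,\ad n]=\ad(Dn)$. For the last, replace $x\in Q$ by $x+xn$ and $m\in N$ by $m-[n,m]$. This preserves the action of $Q$, and
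$[x+xn,y+yn]=[x,y]+[x,y]n+\vartheta(x,y)+[xn,yn]$.
\end{proof}

We use the following facts on cohomology without further mention. All $\Ext$ groups between two $Q$-modules vanish if some central element of the enveloping algebra is invertible on one and nilpotent on the other. For abelian $Q$, the self-extensions of a 1-dimensional module form the dual space $Q^\vee$. Let $\rr=\langle x,y\mid[x,y]=y\rangle$, and let $\F_c$ be the 1-dimensional module on which $x$ acts as $c$. Then $H^1(\rr,\F_c)$ is spanned by $x^\vee$ if $c=0$ and by $y^\vee$ if $c=1$, and is zero otherwise. Finally, if $Q=\langle x,y\mid[x,y]=cy\rangle$, then evaluation at $(x,y)$ gives
\begin{equation}\label{H2}
H^2(Q,V)=V/\bigl((x-c)V+yV\bigr).
\end{equation}

\section{The 6-dimensional solvable Lie algebras}\label{list}

Let $U$ be the plane with basis $u_1,u_2$, let $E_{ij}$ be the matrix units, and put $J=E_{21}$. A \emph{quadratic algebra} is an algebra $\F[A]$ with $A$ a non-scalar $2\times2$ matrix. It has a trace $\tr$, a norm $\Nm$ and a conjugation $\kappa\mapsto\bar\kappa$. A \emph{reduced algebra} is a product of field extensions of $\F$, separable or not.

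Write $\varepsilon\sim\gamma^2\varepsilon$ and, if $p>0$, $\varepsilon\approx\gamma^p\varepsilon+\delta^p$, where $\gamma\in\F^*$ and $\delta\in\F$. The field of $p$-th powers is $\F^{(p)}$, and $g^{(p)}$ is the entrywise $p$-th power of a matrix $g$.

Let $p\in\{2,3\}$, let $K$ be a commutative algebra, and let $\xi\in K$, $\eta\in K^*$. The cyclic algebra $[\xi,\eta)$ is generated over $K$ by $x,y$ with
\[
xy-yx=y,\qquad x^p-x=\xi,\qquad y^p=\eta.
\]
It is an Azumaya algebra of degree $p$ (for fields see \cite[\S2.5]{gs}), and its modules are $\rr$-modules. It is \emph{split} if it is isomorphic to $M_p(K)$. The symbol $V_{\xi,\eta}$ presupposes that $K=\F$ and that the algebra is split, and denotes its simple module. Pairs $(\xi,\eta)$ defining a cyclic algebra are taken modulo
\begin{equation}\label{cyc}
(\xi,\eta)\mapsto(\xi+c^p\eta,\ b^p\eta)\qquad(b\in\F^*,\ c\in\F).
\end{equation}

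We list the triples $(N,Q,\vartheta)$. Item $(d/k)$ has as its nilradical the algebra $L_{d,k}$ of \cite{cgs}. Parameters run through representatives for the stated equivalences. Matrices are taken up to similarity, and associative algebras with their attached data up to isomorphism. Points of projective space have first non-zero coordinate~1. Derivations are given on generators, and unspecified values of $\vartheta$ are zero.

\subsection*{Nilradical of dimension 5}

Here $Q=\F D$, and parameters for which $D$ is nilpotent are excluded.

\begin{itemize}
\item[(5/1)] $N$ is abelian, and $D$ is a $5\times5$ matrix, up to scaling.

\item[(5/2)] $N=U\oplus W\oplus\F z$ with $\dim W=2$ and $[u,u']=\det(u,u')z$. Put $Du=Au+Cu$ and $Dw=Bw+f(w)z$, where $A\in\gl(U)$, $B\in\gl(W)$, $C\colon U\to W$ and $f\in W^\vee$.

(a) $f=0$. If $A,B$ are non-scalar, with cyclic vectors $u,w$, then $Cu=0$ and $CAu=h(B)w$, where $h$ is a monic common divisor of their characteristic polynomials. If $A=B$ is scalar, there is one $C$ of each rank $0,1,2$. Otherwise $C=0$ or, when $A,B$ share an eigenvalue, $C$ is one fixed map not of the form $BX-XA$.

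In the other cases $f(w_1)=1$, $f(w_2)=0$ and $Bw_1=\tau w_1$, where $\tau=\tr A$. Either $Bw_2=cw_2$, or $c=\tau$ and $Bw_2=cw_2+w_1$. For an eigenvalue $a$ of $A$, fix $\lambda_a\in U^\vee$ not vanishing on $\ker(A-a)$.

(b) $C=0$.

(c) $C=\lambda_cw_2$, where $c$ is an eigenvalue of $A$.

(d) $C=\lambda_\tau w_1$, where $\det A=0$ and $B$ is diagonal.

(e) $C=\lambda_1w_1+\lambda_0w_2$, where $A=B=\diag(1,0)$.

These are taken up to simultaneous scaling of $A$, $B$ and the roots of $h$.

\item[(5/3)] $N$ has products $[x_1,x_2]=x_3$, $[x_1,x_3]=x_4$, and
\[
Dx_1=ax_1+ux_2+rx_5,\qquad Dx_2=bx_2+wx_5+vx_4,\qquad Dx_5=cx_5+yx_4,
\]
with $(a:b:c)\in\mathbb P^2(\F)$. The entries $u,r,w,y$ vanish unless $a=b$, $a=c$, $b=c$, $c=2a+b$, respectively. The set $S$ of the non-zero ones is one of
\[
\emptyset,\ u,\ r,\ w,\ y,\ uw,\ uy,\ ry,\ wy,\ uwy.
\]
They equal~1, except that $y\in\F^*/{\sim}$ in the last two cases. We have $v=0$ unless $2a=0$ and $S$ is $\emptyset$, $u$, $r$ or $uy$. In those cases $v\in\F/{\sim}$ if $a=0$, and $v\in\F/{\approx}$ if $a=1$.

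\item[(5/4)] $N=V\oplus\F z$ with $[v,v']=\omega(v,v')z$, and $Dz=\mu z$.

(a) $K=\F[s]$ is a quadratic algebra, $V=K[t]/(t^2-\mu t+s)$, and $D$ is multiplication by $t$. The value $\omega(a+bt,a'+b't)$ is the coefficient of $s$ in $\varepsilon(ab'-a'b)$, where $\varepsilon\in K^*/\F^*\Nm_{V/K}(V^*)$.

(b) $V=U\oplus U$, $\omega=\det\perp\varepsilon\det$ and $D=A\oplus A$. Here $A$ is non-scalar, $\mu=\tr A$ and $\varepsilon\in\F^*/\Nm(\F[A]^*)$.

(c) $V=U\oplus U$, $\omega=\det\perp\det$ and $D=\lambda\oplus A$. Here $\mu=2\lambda=\tr A$, and $A$ is non-scalar or equals the scalar $\lambda$.

(d) $p=2$, $\mu=0$, $V=U\oplus U^\vee$ with its natural form, and $D=A\oplus A^{T}$ with $A$ non-scalar.

These are taken modulo $(\mu,s,A,\lambda)\mapsto(\gamma\mu,\gamma^2s,\gamma A,\gamma\lambda)$ for $\gamma\in\F^*$, with $K$ and $\varepsilon$ unchanged.

\item[(5/5)] $N$ has products $[x_1,x_2]=x_3$, $[x_1,x_3]=[x_2,x_4]=x_5$, and
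\[
Dx_1=ax_1+ux_2+rx_4,\qquad Dx_2=bx_2+wx_4,\qquad Dx_4=2ax_4-ux_3+yx_5,
\]
with $(a:b)\in\mathbb P^1(\F)$. The entries $u,w,r,y$ vanish unless $b=a$, $b=2a$, $a=0$, $b=0$, respectively. They lie in $\{0,1\}$, except that $y\in\F/{\sim}$ when $p=2$, $b=0$ and $w=1$.

\item[(5/6)] $N$ has products $[x_1,x_i]=x_{i+1}$ for $i=2,3,4$ and $[x_2,x_3]=x_5$, and
\[
Dx_1=ax_1+ux_2,\qquad Dx_2=bx_2+c_2x_4+c_3x_5,
\]
with $(a,b,u)=(1,2,0)$. We have $c_i=0$ if $i\neq p$, and $c_i\in\F/{\approx}$ if $i=p$.

\item[(5/7)] $N$ and $D$ have the same form, but $[x_2,x_3]=0$. Either $(a,b,u)$ is $(1,b,0)$ with $b\in\F$ or $(1,1,1)$, and $c_2,c_3$ are as in (5/6); or $(a,b,u)=(0,1,0)$, and $(c_2,c_3)$ is arbitrary modulo $(\gamma^2c_2,\gamma^3c_3)$, $\gamma\in\F^*$.

\item[(5/8)] $N=\F x\oplus U\oplus TU$, where $TU$ is a copy of $U$ and $[x,v]=Tv$ for $v\in U$. Put $Dx=ax+u$ and $Dv=Av+TBv$. The vector $u$ is zero or, if $a$ is an eigenvalue of $A$, one fixed element of $U\setminus(A-a)U$.

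(a) $a=1$ and $A$ is arbitrary. We have $B=0$ unless $(\tr A)^2-4\det A=1$. In that case, for $p\neq2$, $B$ is zero or one fixed non-zero solution of $B+[A,B]=0$. For $p=2$, identify $U$ with $K=\F[A]$; then $Bv=\kappa\bar v$, with $\kappa\in K$ modulo multiplication by $\F^*(K^*)^2$.

(b) $a=0$ and $A=1$. We take $B=0$, and one generator $B$ of each quadratic algebra.

(c) $a=0$ and $A$ is non-scalar, up to scaling. We take $B=0$, and for each line in $\F^2/\langle(2,\tr A)\rangle$ one $B$ such that $(\tr B,\tr AB)$ spans it.

\item[(5/9)] $N$ is free nilpotent of class~3 on $U$, and $Du=Au+\sum_i[v_i,[v_i',u]]$. The parameters are $A$, up to scaling, and $B=\sum_iv_iv_i'$ in the symmetric square $S^2U$.

(a) $p\neq2$. Either $B=0$; or $A=\diag(1,0)$ and $B=\varepsilon u_2^2$ with $\varepsilon\in\F^*/{\sim}$; or $\tr A=0$, $Au_1=u_2$ and $B=\varepsilon u_1^2$ with $\varepsilon\in\F^*/{\pm\Nm(\F[A]^*)}$.

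(b) $p=2$, $A$ is non-scalar, and $U=K=\F[A]$. We take one $B$ for each value of $\beta=\sum v_iv_i'\in K$ modulo $\beta\mapsto g^2\beta+Av^2$, where $g\in K^*$, $v\in K$.

(c) $p=2$, $A=1$ and $B=b_1u_1^2+u_1u_2+b_2u_2^2$. We take one $B$ for each quaternion algebra $\langle i,j\mid i^2=b_1,\ j^2=b_2,\ ij+ji=1\rangle$.

(d) $p=2$, $A=1$ and $B=b_1u_1^2+b_2u_2^2$. We take one $B$ for each $\F^{(2)}$-subspace $\langle1,b_1,b_2\rangle$ of $\F$.
\end{itemize}

\subsection*{Nilradical of dimension 4}

Here $Q=\langle x,y\rangle$, and we write $\vartheta$ for $\vartheta(x,y)$.

\begin{itemize}
\item[(4/1)] $N=V$ is abelian. Each of the following modules gives one algebra with $\vartheta=0$. If the space \eqref{H2} is non-zero, it gives exactly one more. In (a)--(d) $Q$ is abelian, and in (e)--(g) it is $\rr$.

(a) $V$ is a reduced algebra, and $Q$ is a plane in $V$ generating it as a unital algebra.

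(b) $K$ is a reduced quadratic algebra, $Q$ is a plane generating $\F\times K$, and $V=U\oplus K$. An element $(a,\kappa)\in Q$ acts as $(a+\ell(a,\kappa)J)\oplus\kappa$, where $\ell\in Q^\vee$ is taken modulo $\F^*$.

(c) $V=\F^3\oplus\F$, $x=(1+X)\oplus0$ and $y=Y\oplus1$. With $R=E_{21}+E_{32}$ and $a,b\in\F$, the pair $(X,Y)$ is one of
\[
(0,0),\ (J,aJ),\ (0,J),\ (R,aR+bR^2),\ (aR^2,R),\ (E_{21},E_{31}),\ (E_{12},E_{13}).
\]

(d) $Q=K$ is a reduced quadratic algebra. If $K$ is separable, then $\kappa$ acts on $V=K^2$ as $\kappa+\ell(\kappa)J$, where $\ell\in\End_\F(K)$ is taken modulo left multiplication by $K^*$. If $K=\F(\sqrt\delta)$ is inseparable, then either $V=K^2$, $x\in\{1,1+J\}$, $y=\sqrt\delta$; or $V=\F[y]/(y^2+\delta)^2$ and $x=1+\kappa(y^2+\delta)$ with $\kappa\in K$.

(e) $p\in\{2,3\}$ and $V=V_{\xi,\eta}\oplus V_0$ with $\dim V_0=4-p$. On $V_0$, either $y=0$ and $x$ is any matrix, or $p=2$, $y=J$ and $x=\diag(c,c+1)$ with $c\in\F$.

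(f) $p=2$, and $V$ is the regular module of $[\xi,\eta)$, where $\xi\in\F$, $\eta\in\F^*$.

(g) $p=2$, the elements $\xi,\eta$ generate a quadratic algebra $K$, the algebra $[\xi,\eta)$ is split, and $V=K^2$.

\item[(4/2)] $N=U\oplus\F w\oplus\F z$ with $[u,u']=\det(u,u')z$.

(a) $xU=0$, $xw=w$, $yw=0$, and $y$ acts on $U$ as a non-nilpotent matrix $A$, up to scaling. If $\tr A=0$, then $\vartheta=\varepsilon z$, with $\varepsilon\in\F$ modulo the determinants of invertible matrices commuting with $A$.

In (b)--(d), $Q=U=K$ is a quadratic algebra with basis $x=1,y$, acting on itself by multiplication. Moreover $\kappa w=\gamma(\kappa)w$, where $\gamma\in K^\vee$ kills no non-zero nilpotent element. Cases (c) and (d) add one term to this action, with $0\neq\ell\in K^\vee$.

(b) If the trace of $K$ is not identically zero, then $\vartheta=0$. Otherwise $\vartheta=\varepsilon z$, modulo $\varepsilon\mapsto\Nm(g)\varepsilon+\Nm(v)$ for $g\in K^*$, $v\in K$. If $\gamma=0$, we also take $\vartheta=w$.

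(c) $K=\F\times\F$, $\gamma$ is the first projection, and $\kappa$ maps $u\in U$ to $\kappa u+\ell(\kappa)\gamma(u)w$, with $\ell$ modulo $\F^*$.

(d) $\gamma=\tr$ and $\kappa w=\gamma(\kappa)w+\ell(\kappa)z$. Either $\vartheta=0$, with $\ell$ modulo $\F^*$; or $K$ is an inseparable field and $\vartheta=w$, with $\ell$ modulo $\Nm(K^*)$.

(e) $p=2$, $Q=\rr$ and $U=V_{\xi,\eta}$. The triple $(xw,yw,\vartheta)$ is one of
\[
(cw,0,\varepsilon z),\qquad(w,0,w),\qquad(w+z,0,\nu w),\qquad(0,z,0).
\]
Here $c\in\F$, $\nu\in\F/{\sim}$, and $\varepsilon\in\F$ is taken modulo $\varepsilon\mapsto a^2\varepsilon+\det(xv,yv)$ for $a\in\F^*$, $v\in U$.

\item[(4/3)] $N$ has products $[x_1,x_2]=x_3$, $[x_1,x_3]=x_4$. The derivations $x$ and $y$ map $(x_1,x_2)$ to $(x_1,v_1x_4)$ and $(0,x_2+v_2x_4)$. If $p\neq2$, then $v_1=v_2=0$. If $p=2$, then $(v_1,v_2)$ is arbitrary modulo $(\gamma^2v_1+\delta^2,\gamma^2v_2)$, where $\gamma\in\F^*$, $\delta\in\F$.
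\end{itemize}

\subsection*{Nilradical of dimension at most 3}

Let $I$ be the identity matrix. For $p=2$ and $\eta\in\F^*/{\sim}$, put $Q_\eta=\langle x,y,I\rangle\subset\gl(U)$, where $x=E_{22}$ and $y=E_{21}+\eta E_{12}$. Let $\Gamma_\eta$ be the additive group of the quotients $b^2\eta/(a^2+b^2\eta)$ with $a,b\in\F$ and non-zero denominator.

\begin{itemize}
\item[(3/1)] $N=V$ is abelian.

(a) $Q=V$ is a reduced algebra of dimension~3.

(b) $p=2$, $V=V_{\xi,\eta}\oplus\F$, and $Q$ is spanned by $\rr$, which kills $\F$, and the projection onto $\F$.

In (c) and (d), $p=2$, $V=U\oplus\F$, and $Q$ acts on $\F$ by a character $\chi$.

(c) $Q=\slt$. Either $(\chi(E_{21}),\chi(E_{12}))$ is non-zero and is taken modulo the matrices $g^{(2)}/\det g$; or $\chi=0$ and $(\vartheta(I,E_{21}),\vartheta(I,E_{12}))\in\F^2$ is taken modulo the matrices $ag^{(2)}$. Here $g\in\GL(U)$ and $a\in\F^*$.

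(d) $Q=Q_\eta$, $\chi(I)=d\in\F$ and $\chi(x)=c\in\F/d\Gamma_\eta$. Besides $\vartheta=0$, we take $\vartheta(I,x)=1$ if $(c,d)=(0,0)$. If $(c,d)=(1,0)$, we also take $(\vartheta(x,y),\vartheta(I,y))=(1,0)$ and $(\varepsilon,1)$ with $\varepsilon\in\F/\Gamma_\eta$.

In (e)--(g), $p=3$. The relations define a central simple algebra of degree~3, which is required to be split, and $V$ is its simple module.

(e) $Q=\langle x,y,1\rangle$ with $[x,y]=1$, $x^3=\xi$, $y^3=\eta$. The pair $(\xi,\eta)$ is taken in $(\F/\F^{(3)})^2$, modulo the matrices $g^{(3)}$ with $g\in\mathrm{SL}_2(\F)$.

(f) $Q=\langle x,y,1\rangle\subset[\xi,\eta)$, modulo \eqref{cyc} and $\xi\mapsto\xi+d^3-d$ for $d\in\F$.

(g) $Q=\langle x,y,y'\rangle$ with $[x,y]=y'$, $[x,y']=\kappa y$, $[y,y']=0$ and
\[
x^3-\kappa x=\xi,\qquad y^3=\eta,\qquad y'^3=\eta',\qquad y'^2-\kappa y^2=\rho.
\]
The scalars satisfy $\kappa\rho\neq0$ and $\rho^3=\eta'^2-\kappa^3\eta^2$. For $a,b,c,d,d'\in\F$ with $a(b^2-\kappa c^2)\neq0$, we identify $(\kappa,\xi,\eta,\eta')$ with
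\[
\bigl(a^2\kappa,\ a^3\xi+d^3\eta+d'^3\eta',\ b^3\eta+c^3\eta',\ a^3(b^3\eta'+c^3\kappa^3\eta)\bigr).
\]

\item[(3/2)] $p=2$, $N=U\oplus\F$ with $[u,u']=\det(u,u')$, and $Q$ is $\slt$ or $Q_\eta$. The parameter is, respectively,
\[
(\vartheta(I,E_{21}),\vartheta(I,E_{12}))\qquad\text{or}\qquad(\vartheta(x+I,y),\ \vartheta(x,y)/\eta).
\]
It is taken in $(\F/\F^{(2)})^2$ modulo the matrices $g^{(2)}$, with $g\in\GL(U)$ or $g\in\F[y]^*$, respectively.

\item[(2/1)] $p=2$, $N=U$ is abelian, and $Q=\gl(U)$.
\end{itemize}

\begin{thm}\label{classif}
Over any field, these algebras and the nilpotent algebras of \cite[Theorem~3.1]{cgs} form a complete and irredundant list of the solvable Lie algebras of dimension~$6$.
\end{thm}

\section{Vector spaces with operators}\label{linear}

The first lemma uses the classical passage to Hermitian forms \cite{will,milnor}, arranged so as to need neither separability nor division by~2.

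\begin{lem}\label{symp}
Let $\omega$ be a non-singular alternating form on a $4$-dimensional space $V$, and let $D\in\gl(V)$ have adjoint $\mu-D$, where $\mu\in\F$. Up to isomorphism and multiplication of $\omega$ by a scalar, $(V,\omega,D)$ is exactly one of the triples in {\rm(5/4)(a)--(d)}, before scaling.
\end{lem}

\begin{proof}
The adjoint is an involution $r\mapsto\bar r$ of $\F[D]$. As $D$ is similar to $\mu-D$, each invariant factor of $D$ is preserved, up to sign, by $t\mapsto\mu-t$.

Suppose that $V$ is cyclic, and identify it with $\F[D]$. Then $\omega(v,v')=\ell(\bar vv')$ for a linear form $\ell$. Put $s=D\bar D$ and $K=\F[s]$. Since $\ell(s^i)=\omega(D^i,D^i)=0$, the subspace $K$ is totally isotropic. As $V=K+KD$, we get $\dim K=2$ and $V=K\oplus KD$. Hence $\ell(a+bD)$ is the coefficient of $s$ in $\varepsilon b$ for a unique $\varepsilon\in K$, which is a unit because $\omega$ is non-singular. This is (a). Changing the cyclic vector multiplies $\varepsilon$ by an arbitrary norm of a unit.

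Suppose that there are two invariant factors of degree~2, so that $V$ is free of rank~2 over $K=\F[D]$. Let $\ell$ be the coefficient of $D$, and define $h\colon V\times V\to K$ by $\omega(v,\kappa v')=\ell(\kappa h(v,v'))$. Since $\ell(\bar\kappa)=-\ell(\kappa)$, the form $h$ is Hermitian and non-singular, and $h(v,v)\in\ker\ell=\F$. If some $h(v,v)\neq0$, then $Kv$ splits off and $h$ is a multiple of a diagonal form $\langle1,\varepsilon\rangle$. Moreover $h(Dv,Dv)\in\F$ gives $D\bar D\in\F$, so $\mu$ is the trace of $D$ in $K$. This is (b), and the determinant of $h$ shows that $\varepsilon$ is unique modulo norms. If $h(v,v)$ is always zero, polarization gives $\kappa+\bar\kappa=0$ on $K$. Then $p=2$, $\mu=0$, and $h$ is the unique non-singular alternating form. This is (d).

Otherwise the first invariant factor is $t-\lambda$, and $\mu=2\lambda$. The kernel of $D-\lambda$ has dimension at least~2, and its orthogonal complement is the image. If the kernel were totally isotropic, the invariant factors would be $(t-\lambda)^2$ twice. So it contains a non-singular plane, and $D=\lambda\oplus A$ on an orthogonal sum of two planes. Here $A$ is not a scalar other than $\lambda$, as that belongs to the previous case. Since the form on the first plane can be rescaled freely, we obtain (c).
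\end{proof}

\begin{lem}\label{rmod}
Let $V$ be an $\rr$-module of dimension at most~$4$ on which $y$ is not nilpotent. Then $p\in\{2,3\}$ and $V=V_1\oplus V_0$, where $y$ is nilpotent on $V_0$, and $V_1$ is $V_{\xi,\eta}$ or one of the modules {\rm(4/1)(f),(g)}. The automorphisms of $\rr$ act on $(\xi,\eta)$ by \eqref{cyc}.
\end{lem}

\begin{proof}
The Fitting components $V_1,V_0$ of $y$ are submodules, because $[x,y^n]=ny^n$. On $V_1$ we have $y^{-1}xy=x+1$, and taking traces shows that $p$ divides $\dim V_1$. The central elements $x^p-x$ and $y^p$ act on $V_1$ as operators $\xi,\eta$ generating a commutative algebra $K$, and $V_1$ is a module for $[\xi,\eta)$.

Over the algebraic closure this algebra splits, and $V_1$ becomes a sum of $p$ copies of a faithful module for $K\otimes\bar\F$. Hence $K=\F$, or else $p=2$, $\dim K=2$ and $V_1$ is free of rank~2 over $K$. When $V_1$ has rank $p$ over $K$, the map $[\xi,\eta)\to\End_K(V_1)$ is an isomorphism. Otherwise $V_1$ is the unique 4-dimensional module of a quaternion algebra.

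The automorphisms of $\rr$ are $(x,y)\mapsto(x+cy,by)$, and $(x+cy)^p=x^p+cy+c^py^p$. This gives \eqref{cyc}.
\end{proof}

Note that only the identity automorphism of $\rr$ fixes the isomorphism type of $V_{\xi,\eta}$.

\begin{lem}\label{irr}
Let $Q\subseteq\gl_n(\F)$ be irreducible, solvable and non-abelian, with $n\leq3$ and $\dim Q\leq3$. Then $n=p$. The conjugacy classes with $\dim Q=3$ are $\slt$ and the $Q_\eta$ if $p=2$, and {\rm(3/1)(e)--(g)} if $p=3$. The normalizer of $Q_\eta$ is $\F[y]^*$.
\end{lem}

\begin{proof}
As $n$ is prime and $Q$ is non-abelian, the commutant of $Q$ is $\F$, so $Q$ is absolutely irreducible. Write $Q=\F x\oplus M$ with $M$ an abelian ideal (see \cite{solv}), and let $A=\ad x|_M$. If $A$ is nilpotent, then $Q$ is a Heisenberg algebra. A non-zero scalar is then a commutator, so $p=n$. Otherwise, over $\bar\F$, any eigenvector $u$ of $A$ with eigenvalue $a\neq0$ spans an ideal and is therefore invertible. From $u^{-1}xu=x+a$ we again get $p=n$.

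Let $p=3$ and $\dim Q=3$. If $A$ is not nilpotent, then the eigenvalues of $x$ form a coset of $\F_3a$. Hence $A$ is diagonalizable over $\bar\F$, with eigenvalues in $\F_3a$. It is not scalar, since otherwise the quotient of two independent eigenvectors would commute with $Q$. So the eigenvalues of $A$ are $(0,0)$, $(a,0)$ or $(a,-a)$, which gives the Lie relations of (e), (f) and (g). The left sides of the other relations commute with $Q$, and so are scalars. In (g), $\rho\neq0$ because it is the product of the eigenvectors $y'\pm\sqrt\kappa\,y$.

The relations (e) define a central reduction of the Weyl algebra, and (g) becomes a cyclic algebra over $\F(\sqrt\kappa)$, with generators $x/\sqrt\kappa$ and $y'+\sqrt\kappa\,y$. So all three algebras are central simple of degree~3. By the Skolem--Noether theorem, the scalars determine the generators up to conjugacy, and they occur exactly when the algebra is split. The other choices of generators of $Q$ are given by affine substitutions of determinant~1 in (e), by $(x+cy+d,\ by)$ in (f), and by $(ax+dy+d'y',\ by+cy')$ in (g). Cubing gives the listed equivalences.

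Let $p=2$ and $\dim Q=3$. Then $Q=y^\perp$ for the trace form, where $y\neq0$ is unique up to a scalar. If $y$ is scalar, then $Q=\slt$. Otherwise the alternating form $\tr(y[a,b])$ has radical $\F[y]$, and $y^\perp$ is a subalgebra exactly when it contains this radical, that is, when $\tr y=0$. Then $y^2=\eta$ is scalar. For $\eta=0$ the subalgebra is reducible. For $\eta\neq0$ it is $Q_\eta$, which is irreducible by Lemma~\ref{rmod}. A matrix normalizing $Q_\eta$ sends $y$ to $cy$ with $c^2=1$, so it commutes with $y$.
\end{proof}

\section{The calculation of the extensions}\label{calc}

We prove Theorem~\ref{classif} by applying Lemma~\ref{ext} to each $N$. The automorphism groups are either evident or given in \cite[Section~5]{cgs}. The derivations are found by imposing the relations of $N$ on the images of its generators. For $\dim N=5$, the result is that the general formula for $D$ in Section~\ref{list}, with unrestricted parameters, represents every element of $\Out(N)$. The only conditions are that $b=2a$ in (5/6) and that $D$ has adjoint $\mu-D$ in (5/4). Thus (5/1) is immediate, and (5/4) follows from Lemma~\ref{symp}.

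\subsection*{$L_{5,2}$}

Regard $U$, $W$ and $\F z$ as $\F[t]$-modules through $A$, $B$ and $\tau$. The block unipotent automorphisms change $C$ and $f$ independently by arbitrary coboundaries. So we need the orbits of the module automorphisms of $U$ and $W$ on $\Ext^1(U,W)\times\Ext^1(W,\F z)$. Recall that $\Ext^1(M,\F[t]/(t-a))$ is dual to the $a$-eigenspace of $M$.

Let the class of $f$ be zero. For non-scalar $A,B$, the first factor is $\F[t]$ modulo the greatest common divisor of the characteristic polynomials. The automorphisms act as its units, so the orbits correspond to its ideals. If $A=B$ is scalar, the only invariant is the rank. In the other cases the first factor is zero, or a plane on which the full linear group acts. This gives (a).

Let the class of $f$ be non-zero. Then $(B,f)$ has the stated form. A scalar on $U\oplus W$ fixes $C$ and rescales $f$, so only the line $\F f$ matters. If $c\neq\tau$, then $C$ has components along $w_1$ and $w_2$, and each is zero or can be normalized. The first can be non-zero only if $A$ has eigenvalues $\tau,0$, and both can be non-zero only if in addition $c=0$. If $c=\tau$ and $C\neq0$, then $A=\diag(\tau,0)$ with $\tau\neq0$. For scalar $B$ we then have $\Ext^1(U,W)\cong W$, with non-zero orbits represented by $w_2$ and $w_1$. For non-scalar $B$ this space is a line, spanned by $\lambda_cw_2$. We obtain (b)--(e).

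\subsection*{$L_{5,3}$ and $L_{4,3}$}

On $x_1,x_2,x_5,x_4$, the derivation $D$ of $L_{5,3}$ is a triangular matrix with diagonal $(a,b,c,d)$, where $d=2a+b$. The corner entry $x_1\mapsto x_4$ is inner and is ignored. The group $\Aut(N)$ is generated by the triangular matrices with diagonal $(\alpha,\beta,\gamma,\alpha^2\beta)$ and by the $\varphi_n$. By Lemma~\ref{phi}, the only effect of $\varphi_n$ is
\begin{equation}\label{shift}
v\mapsto v-at^2,
\end{equation}
where $t$ is the coefficient of $x_1$ in $n$. If $2a\neq0$, a substitution $x_2\mapsto x_2+t'x_4$ has the same effect.

The spectral idempotents of $D$ can be conjugated to diagonal ones. So we may assume that entries joining unequal diagonal entries vanish, and need only conjugate by matrices with the same property. The unipotent ones fix $u,w,y$ and generate the moves
\[
r\mapsto r+tw\ \ (a=b),\qquad (r,v)\mapsto(r-tu,v+ty)\ \ (b=c),\qquad v\mapsto v-tw\ \ (c=d).
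\]
If $w\neq0$ they remove $r$ and $v$. If $w=0$, they remove $r$ when $u\neq0$, and $v$ when $u=0\neq y$, and they make no further identification. The diagonal matrices multiply $u,r,w,y,v$ by
\[
\alpha/\beta,\qquad\alpha/\gamma,\qquad\beta/\gamma,\qquad\gamma/(\alpha^2\beta),\qquad\alpha^{-2}.
\]
For any $\alpha$, a choice of $\beta$ and $\gamma$ normalizes the entries in $S$, except that $wy$ is multiplied by $\alpha^{-2}$. With \eqref{shift}, this gives (5/3).

For $L_{4,3}$, delete $x_5$. An admissible plane $Q$ maps bijectively onto the pairs $(a,b)$. So it is abelian, and has a distinguished basis $x,y$ lying over $(1,0),(0,1)$. Remove the entry $u$ of $x$. Then $[x,y]=0$ says that the entry $u$ of $y$ vanishes and $2v_2=0$. The remaining moves give (4/3). Since $y$ is invertible on $Z$, there is no cohomology.

\subsection*{$L_{5,5}$}

A product $\ad n\ad n'$ kills $x_3,x_4,x_5$ and has image in $\F x_5$, so it is inner. Hence the $\varphi_n$ act trivially on $\Out(N)$. Modulo these, an automorphism is a product of the following four, in order, and a diagonal one.
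\[
\begin{array}{l|l}
\text{substitution}&\text{new value of }(u,w,r,y)\\\hline
x_1\mapsto x_1+tx_2,\ x_4\mapsto x_4-tx_3&(u+t(b-a),\ w,\ r+tw,\ y+2tr+t^2w)\\
x_2\mapsto x_2+tx_4&(u,\ w+t(2a-b),\ r-tu,\ y)\\
x_1\mapsto x_1+tx_4,\ x_3\mapsto x_3-tx_5&(u,\ w,\ r+ta,\ y-2tu)\\
x_4\mapsto x_4+tx_5&(u,\ w,\ r,\ y+tb)
\end{array}
\]
They successively remove each entry whose weight $b-a$, $2a-b$, $a$, $b$ is non-zero. If a product of the four carries one such reduced derivation to another, then each factor in turn has $t=0$ or fixes the derivation. The diagonal automorphisms multiply the entries by $\alpha/\beta$, $\beta/\alpha^2$, $1/\alpha$, $1/\beta$. Two weights vanish together only if $p=2$ and $b=0$, and then $wy$ is determined modulo squares. This gives (5/5).

\subsection*{$L_{5,6}$ and $L_{5,7}$}

Put $T=\ad x_1$ and $M=\F[T]x_2$. The automorphisms are $x_1\mapsto\alpha x_1+m$, $x_2\mapsto g(T)x_2$, with $m\in M$ and $\alpha g(0)\neq0$. For $L_{5,6}$ we must have $g(0)=\alpha^2$. They replace $u$ by $(\alpha u+(b-a)m_0)/g(0)$, where $m_0$ is the coefficient of $x_2$ in $m$. This gives the listed triples $(a,b,u)$.

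In $L_{5,7}$ the ideal $M$ is abelian, and $[D,T]=aT$ on $M$. Hence $b+c_2T^2+c_3T^3$ changes by $aTg'/g$, and is then rewritten in the variable $\alpha T$. Its linear term is inner. For $g=g(0)\prod_{i=1}^3(1+g_iT^i)$, the new coefficients are
\[
\alpha^{-2}\bigl(c_2+a(2g_2-g_1^2)\bigr),\qquad\alpha^{-3}\bigl(c_3+a(3g_3+g_1^3)\bigr).
\]
This gives (5/7).

In $L_{5,6}$, preserving $u=0$ requires $m\in N'=[M,x_1]$. For $n\in M$, the map $\ad n\ad(Dn)$ is a multiple of $\ad x_4$, so $\varphi_n$ acts trivially on $\Out(N)$. We may therefore assume $m=0$. As $Dx_1=x_1$, the same calculation applies and gives (5/6).

\subsection*{$L_{5,8}$}

Scalar matrices $B$ are inner. The unipotent automorphisms change $u$ by $(A-a)U$ and $B$ by the image of $a+\ad A$. The others replace $(A,u,B)$ by $(gAg^{-1},\alpha^{-1}gu,\alpha gBg^{-1})$. Scalar $g$ rescale $u$ and fix $B$. The space $U/(A-a)U$ is at most a line unless $A=a=1$, in which case $B$ can be removed. So $u$ is normalized independently of $B$.

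Let $a=1$. Then $1+\ad A$ is singular exactly when $A$ has discriminant~1. In that case $\ad A$ is semisimple, and we may take $B\in\ker(1+\ad A)$. For $p\neq2$ this kernel is a line. For $p=2$ it consists of the maps $v\mapsto\kappa\bar v$, and $(\alpha,g)$ multiplies $\kappa$ by $\alpha g/\bar g=\alpha g^2/\Nm(g)$.

Let $a=0$. If $A=1$, then $B$ is taken up to similarity and affine substitution, so its invariant is the algebra $\F[B]$. If $A$ is non-scalar, then $[A,\gl(U)]=\F[A]^\perp$ for the trace form. Thus $(\tr B,\tr AB)$ are coordinates on the cokernel of $\ad A$, and the centralizer of $A$ fixes them. Their quotient by $(2,\tr A)$ has more than one line only if $p=2$, when no scalar other than~1 preserves the class of $A$. This gives (5/8).

\subsection*{$L_{5,9}$}

The map $v\otimes v'\mapsto\ad v\ad v'$ identifies $U\otimes U$ with $\mathrm{Hom}(U,Z)$. The inner maps correspond to the tensors $v\otimes v'-v'\otimes v$, so $B\in S^2U$. The group $\Aut(N)$ is generated by $\GL(U)$, the maps $1+h$ with $h\in U\otimes U$, and the $\varphi_v$ with $v\in U$. The last two kinds change $B$ by $A\cdot h$ and by $-v\,(Av)$, where $A$ acts on $S^2U$ as a derivation.

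If $p\neq2$, then $v\,(Av)=A\cdot v^2/2$. The cokernel of $A$ on $S^2U$ is zero unless $\det A=0$ or $\tr A=0$, when it is a line. The centralizer of $A$ acts on this line by squares in the first case and by norms in the second. In the second case, scaling by $-1$ followed by the conjugation of $\F[A]$ contributes a sign. This gives (a).

Let $p=2$. For non-scalar $A$, the space $A\cdot S^2U$ is the line spanned by $A\cdot(u_1u_2)$. This is the kernel of the multiplication map $S^2K\to K$, and (b) follows.

For $A=1$ we must classify quadratic forms $B$ on $U^\vee$ modulo squares of linear forms. If the polar form is non-zero, then the Clifford algebra $H$ of $B$ is a quaternion algebra. Its elements of trace zero form $\F\oplus U^\vee$, and $B$ is the squaring map on $U^\vee$. The other complements of $\F$ give exactly the forms $B+v^2$. Hence $H$ is a complete invariant, which is (c). If the polar form is zero, then $g$ acts on $(b_1,b_2)\in(\F/\F^{(2)})^2$ by $g^{(2)}$. These matrices form $\GL_2(\F^{(2)})$, so the span is a complete invariant, which is (d).

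\subsection*{$L_{4,1}$}

Let $Q$ be abelian, let $E$ be the unital algebra it generates, and let $\bar E$ be the quotient of $E$ by its radical. Admissibility means that $Q$ embeds in $\bar E$, and the pair $(\bar E,Q)$ is an invariant. The factors of $\bar E$ are the distinct composition factors of $V$, and $V$ is the sum of the corresponding primary components.

If $\dim\bar E=4$ we get (a). If $\dim\bar E=3$, then one factor of dimension~1 is repeated. Commuting nilpotent $2\times2$ matrices are proportional, so we get (b). If $\dim\bar E=2$, then $Q=\bar E=K$, and there are three cases.

Suppose that the components have dimensions 3 and~1. The idempotents of $K$ give a distinguished basis of $Q$, and we need the commuting nilpotent pairs $(X,Y)$ on $\F^3$. If one has rank~2, then the other is a polynomial in it. Otherwise both have rank at most~1 and all their products vanish. Then they are linearly dependent, or have the same kernel, or have the same image. This gives (c).

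In the remaining cases $\mathfrak m^2V=0$, where $\mathfrak m$ is the kernel of the map from the symmetric algebra of $Q$ onto $K$. If $K$ is separable, then it lifts uniquely to $E$. Thus $V=K^2$, and $\mathfrak m$ acts by multiples of $J$. If $K$ is inseparable, then $x-1$ and $y^2+\delta$ form a $K$-basis of $\mathfrak m/\mathfrak m^2$. Either $V$ is semisimple, or it is cyclic and its annihilator corresponds to a $K$-line in $\mathfrak m/\mathfrak m^2$. This gives (d).

The component $V_0$ on which $Q$ is nilpotent has dimension at most~2, and $H^2(Q,V)=V_0/QV_0$. If this is a plane, then $Q$ is zero on $V_0$. So the module automorphisms of $V_0$ are always transitive on the non-zero classes.

If $Q=\rr$, admissibility means that $y$ is not nilpotent, and Lemma~\ref{rmod} applies. If $y\neq0$ on $V_0$, then $x$ has distinct eigenvalues $c,c+1$ there. This gives (e)--(g). Only $V_0$ contributes to \eqref{H2}, and that space is a plane only if $x=1$ and $y=0$ on $V_0$. So again there is at most one non-zero orbit.

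\subsection*{$L_{4,2}$}

Put $W=\F w$. As for $L_{5,2}$, a homomorphism $Q\to\Out(N)$ amounts, modulo block unipotent automorphisms, to module structures on $U$ and $W$ together with classes $C\in\Ext^1(U,W)$ and $f\in\Ext^1(W,\F z)$. Suppose that $W$ is not a composition factor of $U$. Then $C=0$, and we lift $Q$ to derivations preserving $U$ and $Z$. An automorphism stabilizing $Q$ is the product of some $\varphi_v$ and an automorphism preserving $U$ and $Z$, which normalizes the lift. So Lemmas \ref{ext} and~\ref{phi} describe the whole action on \eqref{H2}.

Let $Q$ be abelian and not faithful on $U$. Admissibility gives the basis of (a), and the action of $x$ forces $C=f=0$. The cohomology is $\F z$ if $\tr A=0$, and zero otherwise. The $\varphi_v$ act trivially because $xU=0$. For $p\neq2$, replacing $A$ by $-A$ through the conjugation of $\F[A]$ changes the signs of both $y$ and $z$, and so fixes $\varepsilon$. This gives (a).

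Let $Q$ be abelian and faithful on $U$. Then $Q$ is a quadratic algebra $K$, and admissibility is the stated condition on $\gamma$. The module $W$ occurs in $U$ only if $K=\F\times\F$ and $\gamma$ is a projection. In that case $f=0$ and $H^2(Q,Z)=0$, and a non-zero $C$ gives (c). Next, $f\neq0$ requires $\gamma=\tr$. Then $Z/QZ$ is zero for separable $K$, and is $W$ for inseparable $K$. As $g\in K^*$ multiplies $z$ by $\Nm(g)$, we get (d). Finally let $C=f=0$. Then $W$ contributes to $H^2$ if $\gamma=0$, and $\F z$ contributes if $\tr=0$. A class with non-zero component in $W$ can be moved to $w$. If $\tr=0$, then $(K,\gamma)$ has no non-trivial automorphism, and $\varphi_v$ adds $\det(v,yv)z=\Nm(v)z$. This gives (b).

If $Q=\rr$, then $p=2$, $U=V_{\xi,\eta}$ and $C=0$ by Lemma~\ref{rmod}. We have $xz=z$. If $x$ acts on $W$ as $c$, then $f\in H^1(\rr,\F_{1-c})$. So either $Z$ splits, or $(xw,yw)$ can be made $(w+z,0)$ or $(0,z)$. In the split case \eqref{H2} is $\F z$ for $c\neq1$ and $Z$ for $c=1$. In the other two cases it is $W$ and $0$. The stabilizer acts on $U$ by scalars, and hence on $z$ by squares. This gives (e).

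\subsection*{$L_{3,1}$, $L_{3,2}$ and $L_{2,1}$}

Let $N=V=\F^3$. If $Q$ is abelian, the argument for $L_{4,1}$ gives $Q=\bar E\cong V$, which is (a). Otherwise $Q$ has non-abelian image on some composition factor, and Lemma~\ref{irr} applies. If this factor is $V$, we get (e)--(g). There is no cohomology in these cases, because $1\in Q$ or $y'^2-\kappa y^2$ is invertible.

So let $p=2$, and let the factors be $U$ and $\F$, with $Q$ acting on $\F$ by $\chi$. If $Q$ is not faithful on $U$, admissibility provides a central element acting as 0 on $U$ and 1 on $\F$. Then $V$ splits, $\ker\chi\cong\rr$, the cohomology vanishes, and we get (b). Otherwise $Q$ is $\slt$ or $Q_\eta$. The central element $I$, respectively $y^2$, shows that $V$ splits and $H^2(Q,U)=0$.

For $Q=\slt$, the character $\chi$ lies in $(Q/\F I)^\vee$. The cohomology is zero if $\chi\neq0$. If $\chi=0$, it is identified with the same dual space by $\vartheta\mapsto\vartheta(I,\cdot)$. For $v=(v_1,v_2)\in U$, the form $m\mapsto\det(v,mv)$ has values $(v_1^2,v_2^2)$ on $(E_{21},E_{12})$. So $g$ acts on this space by $g^{(2)}/\det g$, and (c) follows.

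For $Q=Q_\eta=\rr\oplus\F I$, conjugation by $a+by$ fixes $y$ and $I$, and sends $x$ to
\[
x+\frac{aby+b^2\eta I}{a^2+b^2\eta}.
\]
In particular $\Gamma_\eta$ is a group. The cohomology is zero for $d\neq0$. For $d=0$ it is $H^2(\rr,\F_c)\oplus H^1(\rr,\F_c)$, with components $\vartheta(x,y)$ and $\vartheta(I,\cdot)$. This gives (d).

For $N=L_{3,2}$ we have $\Out(N)=\gl(U)$. An admissible subalgebra of dimension~3 is irreducible and non-abelian, so $p=2$ and $Q$ is $\slt$ or $Q_\eta$. The centre of $N$ has character $\tr$. By the last two paragraphs, $H^2(Q,Z)$ is a plane with the coordinates stated in (3/2). In them, $\varphi_v$ is the translation by $(v_1^2,v_2^2)$. This depends equivariantly on $v$, so an element $g$ of the normalizer acts by $g^{(2)}$. We obtain (3/2).

Finally, if $\dim N\leq2$, then $\dim Q\geq4$. So $N=U$ and $Q=\gl(U)$, which is solvable exactly when $p=2$. Since $I\in Q$, there is no cohomology. This completes the proof of Theorem~\ref{classif}.\qed

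\section{The number of isomorphism types}\label{count}

An infinite field has $|\F|$ multiplication tables in dimension~6, and (5/7) already gives $|\F|$ algebras. Now let $\F=\F_q$. Write $e=e_2$, and put $j=1$ if $p=3$ and $j=0$ otherwise. All central simple algebras split, $\F/{\approx}$ is a point, and $|\F^*/{\sim}|=1+e$.

If a scalar of order $d$ fixes $k_d$ elements of a set, then scaling has $\sum_de_d\phi(d)k_d/(q-1)$ orbits on it. For the non-nilpotent similarity classes of $n\times n$ matrices, the invariant factors give
\[
k_d=\sum_{m\geq1}\pi(n-dm)g_m.
\]
Here $\pi$ is the partition function and $g_m$ is the class number of $\GL_m(q)$. For $m=1,\dots,5$, the quotient $g_m/(q-1)$ is $1$, $q+1$, $q^2+q$, $q^3+q^2+q$, $q^4+q^3+q^2-1$. This gives $q+2+e$ orbits for $n=2$, and for $n=5$ it gives row (5/1) of the table below.

In (5/2)(a) there are $(q^2+q)^2+q^3+3q^2+2q$ classes before scaling, of which 10 are nilpotent. The values of $k_1/(q-1)$ for (a)--(e) are
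\[
q^3+4q^2+8q+10,\qquad q^2+3q+4,\qquad q+3,\qquad q+2,\qquad1.
\]
For odd $q$, a class fixed by $-1$ has $\tr A=\tr B=0$. There are $(q+3)(q-1)$ such classes with $C$ and $f$ trivial, $q-1$ with $C$ non-trivial, and $2(q-1)$ with $f$ non-trivial.

In (5/3) with $v=0$, the first eight sets $S$ give $(q^2+q+1)+4(q+1)+3$ algebras. The last two give 2 for odd $q$, and $q+2$ for even $q$. There are $(1+e)(q+3)$ algebras with $v\neq0$.

In (5/4)(a), $\varepsilon$ has only one value. For odd $q$, either $K^*=\F^*(K^*)^2$, or $K$ is reduced and the norm is onto in at least one factor. For even $q$, either $V$ is \'etale over $K$, or $\mu=0$ and the norms $a^2+b^2s$ with $a,b\in\F$ cover $K$. For odd $q$, each $\mu$ thus gives $q^2+(q+1)+(q+1)$ classes. For even $q$ there are $q^2+q$ classes with $\mu=1$, and $3q^2+2q$ with $\mu=0$. In both cases five classes are nilpotent. For odd $q$ and $\mu=0$, the scalar $-1$ fixes all non-nilpotent classes, and a scalar of order~4 fixes $q-1$ of them.

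Item (5/5) gives $(q+1)+4+(1-e)$ algebras, and (5/7) gives $(q+1)+(q+2+e+2e_3)$. In (5/8)(a) there are $(q+1)^2$ algebras with $B=0$. Those with $B\neq0$ number $q+2$ for odd $q$, and $3(q/2+1)+q/2$ for even $q$. Parts (b) and (c) give $4$ and $2(q+2+e)+(1-e)q$. In (5/9) there are $q+2+e$ algebras with $B=0$, and $3+e$ others.

For (4/1) we count planes in reduced algebras of dimension $n$. These algebras correspond to the conjugacy classes of elements $\sigma\in S_n$. The automorphism group is the centralizer of $\sigma$, and by the Noether--Deuring theorem it acts as on the permutation module $\F^n$. Apply Burnside's lemma and interchange the two commuting permutations. The number of pairs (algebra, plane) is then the sum, over the classes of $S_n$, of the numbers of fixed planes in $\F^n$. The Jordan forms give the following numbers.
\[
\begin{array}{c|l|l}
\text{permutation}&n=3&n=4\\\hline
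1&q^2+q+1&q^4+q^3+2q^2+q+1\\
(12)&q+1+e&2q^2+q+1+e(q+1)\\
(123)&1+2e_3&2+2e_3(q+1)+j(q-1)\\
(12)(34)&&q^2+q+1+e(q+2)\\
(1234)&&1+e+4e_4
\end{array}
\]
Let $G_3$ and $G_4$ be the column sums. For (b), use $S_2\subset S_3$ and discard the three planes that are unital subalgebras. This leaves $m=q^2+2q-1+e$ modules with $\ell=0$. For $\ell\neq0$ we count flags, of which a transposition fixes $2q+1+e(q+2)$. Discarding $3(q+1)$ leaves $q^3+2q^2+q-1+e(q+2)$. In (a) we discard the $2m$ planes generating a subalgebra of dimension~3 and the $3+3+2$ generating one of dimension~2, which leaves $G_4-2m-8$. Part (c) gives $q^2+2q+4$, and (d) gives
\[
\tfrac12\bigl((q+2)^2+(q+2)\bigr)+\tfrac12\bigl((q^2+2)+(q+2)\bigr)=q^2+3q+5.
\]
The non-zero cocycles add $(G_3-4)+(q+2)$ algebras with $\dim V_0=1$; the four pairs discarded here are two that do not generate and two with a zero weight. They add $2+(q+2+e)$ algebras with $\dim V_0=2$.

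Part (4/1)(e) gives $q+1$ algebras for $p=3$, and $(q^2+2q)+(q+2)$ for $p=2$. Part (f) gives one. In (g), $(K,\xi,\eta)$ is a subscheme of length~2 of $\mathbb A^1\times\mathbb G_m$, and there are $q(q-1)(q^2+q)$ of these. The group \eqref{cyc} has order $q(q-1)$. Each of its $q-1$ involutions fixes $q(q-1)$ subschemes, and the other non-identity elements fix none. So there are $q^2+2q-1$ orbits.

The parts of (4/2) give $q+4+e$, $q^2+2q+2$, $q+1$, $q+2+e$ and $(1-e)(q+4)$. The parts of (3/1), where they exist, give $3$, $1$, $3$, $2q+2$, $1$, $1$, $2$. The remaining items are read off directly, and we arrive at the following table.
{\small
\[
\begin{array}{c|l|l}
&q\text{ odd}&q\text{ even}\\\hline
\text{nilpotent}&34&36\\
(5/1)&q^4+2q^3+4q^2+7q+11+4e_3+2e_4+4e_5&q^4+2q^3+4q^2+6q+7+4e_3+4e_5\\
(5/2)&q^3+5q^2+14q+26&q^3+5q^2+13q+20\\
(5/3)&q^2+7q+16&q^2+7q+13\\
(5/4)&q^2+4q+8+2e_4&q^2+4q+5\\
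(5/5)&q+5&q+6\\
(5/6)&1&1\\
(5/7)&2q+4+2e_3&2q+3+2e_3\\
(5/8)&q^2+5q+13&q^2+7q+12\\
(5/9)&q+7&q+5\\
(4/1)&q^4+2q^3+9q^2+14q+19&q^4+2q^3+11q^2+16q+14\\
&\qquad+(2q+4)e_3+4e_4+2qj&\qquad+(2q+4)e_3\\
(4/2)&q^2+5q+11&q^2+6q+13\\
(4/3)&1&2\\
(3/1)&3+4j&2q+9\\
(3/2)&0&2\\
(2/1)&0&1
\end{array}
\]}
Adding the columns proves Theorem~\ref{main}.\qed

\end{document}
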